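\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ker}{Ker}

\title[Failure of hereditary completeness in weighted $L^2$-spaces]
{A short proof of the failure of hereditary completeness for exponentials in weighted $L^2$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Semenov's theorem on complete and minimal systems of exponentials that are not hereditarily complete in $L^2(w)$, where $w(t)\asymp(\pi-|t|)^\alpha$ and $0<\alpha<1$. The proof produces one set of real frequencies that serves all weights with $w,1/w\in L^1(-\pi,\pi)$.
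\end{abstract}
\maketitle

\section{Introduction}

Let $\{v_n\}_{n\in\N}$ be a sequence in a Hilbert space $H$. It is called {\it complete} when its linear span is dense, {\it minimal} when none of its vectors lies in the closed span of the others, and {\it exact} when it has both properties. In the last case the conditions $(v_n,v_m^*)=\delta_{n,m}$ determine the biorthogonal system $\{v_n^*\}_{n\in\N}$, and each $x\in H$ has a formal expansion
$$x\sim\sum_{n\in\N}(x,v_n^*)v_n .$$
The least one can ask of these expansions is that every $x$ belong to the closed span of the terms of its own series. This requirement is tied to spectral synthesis for compact operators (see Markus \cite{M}). We use it in the following equivalent form.

\begin{definition}
An exact system $\{v_n\}_{n\in\N}$ is called hereditarily complete if all the mixed systems $\{v_n^*\}_{n\in N}\cup\{v_n\}_{n\notin N}$, where $N\subset\N$, are complete.
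\end{definition}

The first exact system of exponentials in $L^2(-\pi,\pi)$ without this property is due to Baranov, Belov, and Borichev (see \cite[Theorem~1.3]{BBB2}). The same authors treated reproducing kernels in de Branges spaces \cite{BBB1} and Gaussian Gabor systems \cite{BBB}. Baranov, Belov, and Kulikov \cite{BBK} found a large family of examples in $L^2(-\pi,\pi)$, some with an explicit generating function.

Semenov \cite{S} carried the scheme of \cite{BBB} over to the spaces
$$L^2(w)=\Bigl\{f \colon \int_{-\pi}^{\pi}|f|^2w\,dt<\infty\Bigr\}.$$
For each $0<\alpha<1$ he obtained a discrete set $\Lambda_\alpha\subset\R$ whose exponentials are exact but not hereditarily complete in $L^2(w)$ whenever $w(t)\asymp(\pi-|t|)^\alpha$. His proof uses an equivalent area norm on the Fourier image of $L^2(w)$, asymptotics of Bessel functions, estimates of lacunary canonical products, and the solution of an infinite linear system. The unweighted proofs in \cite{BBB2,BBK} also solve infinite systems of equations, by fixed point arguments. The purpose of this note is to prove Semenov's theorem without any of these tools.

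\section{Main result}

The inner product in $L^2(w)$ is $(f,g)_w=\int_{-\pi}^{\pi}f\overline{g}\,w\,dt$.

\begin{definition}
Let $\K$ be the class of measurable functions $w\colon(-\pi,\pi)\to(0,+\infty)$ such that both $w$ and $1/w$ are integrable.
\end{definition}

\begin{mainth}\label{thm:main}
There is a discrete set $\Lambda\subset\R$ with the following property. For each $w\in\K$, the exponentials $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ form a complete and minimal system in $L^2(w)$, and this system is not hereditarily complete.
\end{mainth}

\begin{remark}
If $w(t)\asymp(\pi-|t|)^\alpha$ almost everywhere and $|\alpha|<1$, then $w\in\K$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~1]{S}, with $\Lambda_\alpha=\Lambda$ for all $\alpha$. The case $w=1$ is \cite[Theorem~1.3]{BBB2}. Neither result is used below.
\end{remark}

The outline of the proof is inherited from the papers cited above. One takes an entire function $F$, exchanges a lacunary sequence $\{x_m\}$ of its zeros for new points, and detects the failure of hereditary completeness by a pair of non-orthogonal vectors, as in \cite{BBB1,BBB,BBK,S}. Our $F$ is a sine multiplied by a Cauchy sum with positive summable residues, as in \cite[Section~4]{BBB2}. From \cite{S} we borrow the trapping of $x_m$ between two neighbouring poles with large residues, the lower bound through the imaginary part, the free parameter that excludes double zeros, and the plan of the completeness proof.

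The new step is the choice of the new points. We do not prescribe them, but take the origin and the zeros of a second Cauchy sum $R(z)=\sum_m b_m/(z-x_m)$. Minimality then follows from the triangle inequality. Moreover, the orthogonality relations reduce to the equations $R(\lambda)=0$, which hold by definition, so no system has to be solved. Both vectors of the pair are given by explicit formulas.

Section~\ref{sect:Prelim} contains three standard lemmas with their proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sect:Proof}.

\subsection{Notations}
We put $e_\lambda(t)=e^{i\lambda t}$, and $y$ always stands for $\Im z$. The set of zeros of a meromorphic function $F$ is denoted by $\Ker F$. A set is discrete if it has no finite accumulation point. The relations $U\lesssim V$ and $V\gtrsim U$ mean that $U\leq CV$ with a constant $C$ independent of the variables, and $U\asymp V$ means that $U\lesssim V$ and $V\lesssim U$.

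\section{Preliminary results}\label{sect:Prelim}

The Fourier transform $\widehat v(z)=\int_{-\pi}^{\pi}v(t)e^{-itz}\,dt$ of $v\in L^1(-\pi,\pi)$ is an entire function, and
\begin{equation}\label{eq:growth}
|\widehat v(z)|\leq\|v\|_{L^1}\,e^{\pi|y|}.
\end{equation}
Let $\B=\{\widehat v\colon v\in L^\infty(-\pi,\pi)\}$, with the norm $\|\widehat v\|_\B=\|v\|_{L^\infty}$. This is a Banach space, and convergence in $\B$ implies pointwise convergence.

\begin{lemma}\label{lem:div}
If $\Phi\in\B$ vanishes at $\lambda\in\R$, then $\Phi/(z-\lambda)\in\B$ and $\|\Phi/(z-\lambda)\|_\B\leq2\pi\|\Phi\|_\B$.
\end{lemma}

\begin{proof}
Let $\Phi=\widehat v$ and $V(t)=\int_{-\pi}^t v(s)e^{-i\lambda s}\,ds$. Then $|V|\leq2\pi\|v\|_{L^\infty}$ and $V(\pm\pi)=0$. Integration by parts gives $\Phi(z)=i(z-\lambda)\widehat{Ve_\lambda}(z)$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $T\subset\R$ be a nonempty discrete set and let $S(z)=\sum_{\tau\in T}c_\tau/(z-\tau)$, where $c_\tau>0$ and $\sum c_\tau<\infty$. Then the zeros of $S$ are real and simple, and exactly one of them lies between any two consecutive points of $T$. Moreover, $|S(z)|\gtrsim|y|/|z|^2$ for nonreal $z$ with $|z|\geq1$.
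\end{lemma}

\begin{proof}
For nonreal $z$ we have $|S(z)|\geq|\Im S(z)|=|y|\sum_\tau c_\tau|z-\tau|^{-2}>0$. So the zeros are real, and a single term of the last sum gives the lower bound. On $\R\setminus T$ we have $S'(x)=-\sum_\tau c_\tau(x-\tau)^{-2}<0$. So the zeros are simple, and $S$ decreases from $+\infty$ to $-\infty$ between consecutive poles.
\end{proof}

\begin{lemma}\label{lem:poly}
If $L$ is entire and $|y|^3|L(z)|\lesssim|z|^4$ for $|z|\geq1$, then $L$ is a polynomial.
\end{lemma}

\begin{proof}
On the circle $|z|=r\geq1$ we have $|z^2-r^2|=|z|\,|z-\overline z|=2r|y|$. Hence $|(z^2-r^2)^3L(z)|\lesssim r^7$ on this circle and, by the maximum principle, inside it. It follows that $|L(z)|\lesssim r$ for $|z|\leq r/2$, and Liouville's theorem applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:Proof}

\subsection{The reformulation}
Suppose that $\{e_\lambda\}_{\lambda\in\Lambda}$ is exact in $L^2(w)$, and let $\varphi_\lambda$ be nonzero multiples of the biorthogonal vectors. Hereditary completeness fails as soon as there are a partition $\Lambda=\Lambda_1\sqcup\Lambda_2$ and vectors $f,h\in L^2(w)$ with
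\begin{equation}\label{eq:goal}
(f,e_\lambda)_w=0\quad(\lambda\in\Lambda_2),\qquad
(\varphi_\lambda,h)_w=0\quad(\lambda\in\Lambda_1),\qquad
(f,h)_w\neq0 .
\end{equation}
Indeed, let $P$ be the orthogonal projection onto the closed span of $\{\varphi_\lambda\}_{\lambda\in\Lambda_1}$. By biorthogonality $Pf\perp e_\lambda$ for $\lambda\in\Lambda_2$. Hence $f-Pf$ is orthogonal to the mixed system $\{\varphi_\lambda\}_{\lambda\in\Lambda_1}\cup\{e_\lambda\}_{\lambda\in\Lambda_2}$. It is nonzero because $(f-Pf,h)_w=(f,h)_w$.

\subsection{Construction of the system}
The weight plays no role in this subsection. For $m\geq1$ put $a_{8^m}=a_{8^m+1}=2^{-m}$, and put $a_n=2^{-|n|}$ for all other $n\in\Z$. This sequence is positive and summable. Define
$$
A(z)=\sum_{n\in\Z}\frac{a_n}{z-n},\qquad F(z)=\frac{\sin\pi z}{\pi}\,A(z).
$$
Then $F=\widehat u\in\B$, where $u=\frac1{2\pi}\sum_n(-1)^na_ne_n$. We have $F(n)=(-1)^na_n\ne0$ for $n\in\Z$, and in particular $F(0)=1$. Thus the zeros of $F$ are those of $A$. By Lemma~\ref{lem:cauchy} they are real and simple, and for each $m\geq1$ there is one zero $x_m$ in $(8^m,8^m+1)$.

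Let $d\leq1/2$ be the distance from $x_m$ to $\Z$. Using $\sin\pi d\geq2d$ and keeping only the term of a nearest integer, we get
$$
|F'(x_m)|=\frac{\sin\pi d}{\pi}\sum_{n\in\Z}\frac{a_n}{(x_m-n)^2}\geq\frac{2d}{\pi}\cdot\frac{2^{-m}}{d^2}\geq2^{-m}.
$$
Therefore
\begin{equation}\label{eq:key}
|x_mF'(x_m)|\geq4^m .
\end{equation}

Put $\Lambda_2=\Ker F\setminus\{x_m\}_{m\geq1}$ and
$$
R(z)=\sum_{m\geq1}\frac{b_m}{z-x_m}.
$$
Here $b_m=2^{-m}$ for $m\geq2$, and $b_1\in(1/2,1)$ is chosen so that $R$ has no zero in $\Lambda_2$. This is possible because each point of the countable set $\Lambda_2$ rules out at most one value of $b_1$. Finally, let
$$
G(z)=zF(z)R(z),\qquad\Lambda_1=\{0\}\cup\Ker R,\qquad\Lambda=\Lambda_1\cup\Lambda_2 .
$$
The poles of $R$ are cancelled by zeros of $F$, so $G$ is entire. By \eqref{eq:key},
\begin{equation}\label{eq:Gx}
G(x_m)=b_mx_mF'(x_m),\qquad|G(x_m)|\geq2^m .
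\end{equation}
The sets $\{0\}$, $\Ker R$ and $\Lambda_2$ are pairwise disjoint, by the choice of $b_1$ and because $F(0)=1$ and $R(0)<0$. The zeros of $R$ are real and simple by Lemma~\ref{lem:cauchy}. Hence all zeros of $G$ are simple, and $\Lambda=\Ker G$ is a discrete subset of $\R$.

\subsection{The system is complete and minimal}
Fix $w\in\K$. Since $w$ is integrable, $L^\infty\subset L^2(w)$, and $\psi w\in L^1$ for every $\psi\in L^2(w)$. Since $1/w$ is integrable, $v/w\in L^2(w)$ for every $v\in L^\infty$, and
\begin{equation}\label{eq:pair}
(v/w,e_x)_w=\widehat v(x),\qquad x\in\R .
\end{equation}

We begin with minimality. Put $g_\lambda=G/(z-\lambda)$ for $\lambda\in\Lambda$. By Lemma~\ref{lem:div} and the summability of $\{b_m\}$,
$$
g_0=FR=\sum_{m\geq1}b_m\frac{F}{z-x_m}\in\B .
$$
For $\lambda\in\Lambda\setminus\{0\}$ we have $g_0(\lambda)=0$, so the same lemma gives $g_\lambda=g_0+\lambda g_0/(z-\lambda)\in\B$. Write $g_\lambda=\widehat{u_\lambda}$ with $u_\lambda\in L^\infty$, and put $\varphi_\lambda=u_\lambda/w$. By \eqref{eq:pair},
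$$
(\varphi_\lambda,e_\mu)_w=g_\lambda(\mu)=G'(\lambda)\,\delta_{\lambda,\mu},\qquad\lambda,\mu\in\Lambda .
$$
Since $G'(\lambda)\neq0$, the system $\{e_\lambda\}_{\lambda\in\Lambda}$ is minimal, and $\{\varphi_\lambda/G'(\lambda)\}_{\lambda\in\Lambda}$ is biorthogonal to it.

Now let $\psi\in L^2(w)$ be orthogonal to $e_\lambda$ for all $\lambda\in\Lambda$. Then $\widehat{\psi w}$ vanishes on $\Lambda$, so $L=\widehat{\psi w}/G$ is entire. For nonreal $z$ with $|z|\geq1$ we have
$$
|\sin\pi z|\geq\sinh\pi|y|\gtrsim\min(1,|y|)\,e^{\pi|y|}\geq\frac{|y|}{|z|}\,e^{\pi|y|}.
$$
Together with Lemma~\ref{lem:cauchy} for $A$ and $R$, this gives
$$
|G(z)|\gtrsim|z|\cdot\frac{|y|}{|z|}\,e^{\pi|y|}\cdot\Bigl(\frac{|y|}{|z|^2}\Bigr)^2=\frac{|y|^3}{|z|^4}\,e^{\pi|y|}.
$$
By \eqref{eq:growth} and Lemma~\ref{lem:poly}, $L$ is a polynomial. On the other hand, \eqref{eq:growth} and \eqref{eq:Gx} show that $|L(x_m)|\leq2^{-m}\|\psi w\|_{L^1}\to0$, while $x_m\to\infty$. Hence $L=0$ and $\psi=0$, so the system is complete.

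\subsection{The system is not hereditarily complete}
We verify \eqref{eq:goal} for
$$
f=\frac uw,\qquad h=e_0+\sum_{m\geq1}\frac{e_{x_m}}{x_mF'(x_m)} .
$$
The series has real coefficients and converges uniformly by \eqref{eq:key}. So $h\in L^2(w)$, and \eqref{eq:pair} gives
\begin{equation}\label{eq:h}
(v/w,h)_w=\widehat v(0)+\sum_{m\geq1}\frac{\widehat v(x_m)}{x_mF'(x_m)},\qquad v\in L^\infty .
\end{equation}

First, $(f,e_\lambda)_w=F(\lambda)=0$ for $\lambda\in\Lambda_2$.

Second, let $\lambda\in\Lambda_1$. Taking $v=u_\lambda$ in \eqref{eq:h} and using \eqref{eq:Gx}, we obtain
$$
(\varphi_\lambda,h)_w=g_\lambda(0)+\sum_{m\geq1}\frac{b_m}{x_m-\lambda}=g_\lambda(0)-R(\lambda).
$$
If $\lambda\in\Ker R$, both terms on the right vanish. If $\lambda=0$, they cancel, since $g_0(0)=F(0)R(0)=R(0)$.

Third, \eqref{eq:h} with $v=u$ gives $(f,h)_w=F(0)=1$, because $F(x_m)=0$ for all $m$.

Thus \eqref{eq:goal} holds, and Theorem~\ref{thm:main} is proved. \qed

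\begin{thebibliography}{9}

\bibitem{BBB2}
A. Baranov, Yu. Belov, A. Borichev,
{\it Hereditary completeness for systems of exponentials and reproducing kernels},
Adv. Math. {\bf 235} (2013), 525--554; arXiv:1112.5551.

\bibitem{BBB1}
A. Baranov, Yu. Belov, A. Borichev,
{\it Spectral synthesis in de Branges spaces},
Geom. Funct. Anal. {\bf 25} (2015), 417--452; arXiv:1309.6915.

\bibitem{BBB}
A. Baranov, Yu. Belov, A. Borichev,
{\it Summability properties of Gabor expansions},
arXiv:1706.05685.

\bibitem{BBK}
A. Baranov, Yu. Belov, A. Kulikov,
{\it Spectral synthesis for exponentials and logarithmic length},
arXiv:2010.13201.

\bibitem{M}
A. S. Markus,
{\it The problem of spectral synthesis for operators with point spectrum},
Math. USSR-Izv. {\bf 4} (1970), 670--696.

\bibitem{S}
A. V. Semenov,
{\it Hereditary completeness for systems of exponentials in weighted $L^2$-spaces},
arXiv:2503.18131.

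\end{thebibliography}

\end{document}
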